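\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,titlesec}
\titleformat{\section}{\large\bf}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bf}{\thesubsection}{1em}{}[.]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}

\title{\bf\large Exact upper tail of the largest eigenvalue for arbitrarily deformed Gaussian ensembles}
\author{Claude}
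\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the largest eigenvalue $\lm$ of $JH+V$, with $H$ in the GOE or GUE and $V$ deterministic, and more generally the top particle of Dyson Brownian motion at any $\beta>0$. Its upper tail was known in the logarithmic form $e^{-\beta N\mathcal L(\lambda)+o(N)}$. We prove a formula for the probability itself, and for the density, with relative error $O(1/A)$, where $A$ is $N$ times the rate function of the finite matrix $V$. The error constant depends only on $\beta$, and nothing is assumed about $N$, $J$ or $V$. The formula therefore applies whenever the probability is small: to moderate and large deviations, with or without outliers, and on both sides of the localization transition as well as across it. In Le Doussal's full rank setting the prefactor is of order $N^{-\beta/2}$ in the delocalized regime and, under a mild condition at the edge, $N^{-(\beta+1)/2}$ in the localized one. We also find the prefactor of the generating function $\E e^{Ns\lm}$ and the conditional law of the top eigenvector, and we prove his conjecture for the occupation measure.
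\end{abstract}

\section{Introduction}

\subsection{Deformed Gaussian matrices: overview}
Let
\be
M=JH+V,\qquad V={\rm diag}(v_1,\dots,v_N),\qquad v_1\ge\dots\ge v_N,\qquad J>0,
\ee
where $H$ has density proportional to $e^{-\beta N{\rm Tr}H^2/4}$ on real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices. The spectrum of $M$ has the law of the Dyson Brownian motion
\be\label{dbm}
d\lambda_i=\sqrt{2/\beta}\,dB_i+\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j},\qquad \lambda_i(0)=v_i,
\ee
at time $t=J^2/N$. For other values $\beta>0$ we take \eqref{dbm} as the definition of the model. The largest eigenvalue $\lm$ is the ground state energy per site of an anisotropic spherical spin glass. For $\beta=2$ it also describes the optimal energy of a directed polymer with columnar and point disorder, which can localize on the best columns \cite{KLO}. The words ``localized'' and ``delocalized'' below refer to this transition.

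The large deviations of $\lm$ are well understood on the exponential scale. Ma\"ida \cite{Maida} treated $V$ of rank one, and McKenna \cite{McK} treated $V$ of full rank without outliers. Husson and McKenna \cite{HM} completed the extension to sharp sub-Gaussian entries, and Boursier and Guionnet \cite{BG} allowed an outlier; see also \cite{MP}. Le Doussal \cite{LD} used replicas to derive the rate function and the scaled cumulant generating function in terms of the two roots $z_\pm$ of a scalar equation. He also conjectured how the top eigenvector spreads over the spectrum of $V$ during a deviation. For rank one, the large deviations of this eigenvector are in \cite{BiG}.

\subsection{Beyond the rate function, and aim of the paper}
These results assume that the spectrum of $V$ has a limit, keep $\lambda$ fixed, and leave a factor $e^{o(N)}$ undetermined. Finer information is available for $V=0$. There the prefactor was computed by Forrester \cite{For} and by Borot and Nadal \cite{BN}; see also \cite{DV,Bas} for tail estimates near the edge. For $\beta=2$ the correlation kernel is a double contour integral \cite{BH,Joh}, so steepest descent can be applied when its saddle points are regular. A recent study of a randomly deformed GUE by this route gives logarithmic moderate deviations \cite{WY}. We know of no exact tail asymptotics for a general full rank $V$ with $\beta\neq2$, and of none that is uniform in $V$ for any $\beta$.

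Our aim is a single asymptotic formula, with its constant, valid for all $V$ and all $\beta>0$. We do not treat the lower tail, non-Gaussian entries, or the random field problem of \cite{LD}.

\section{Main results}\label{sec:main}

Set $\kappa=\beta/2$ and $t=J^2/N$. Constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $\beta$ unless stated otherwise. The function
\be
f(z)=z+t\sum_{j=1}^N\frac1{z-v_j},\qquad z>v_1,
\ee
is strictly convex and diverges at both ends of its domain. Let $\lambda_*$ be its minimum value. For $\lambda>\lambda_*$ the equation $f(z)=\lambda$ has two roots $v_1<z_-<z_+$. We define
\be\label{defs}
\delta=z_+-z_-,\qquad a_\pm=\pm f'(z_\pm),\qquad K=\frac{a_+\delta^2}{t},\qquad
A=\frac1{2t}\int_{z_-}^{z_+}(\lambda-f(z))\,dz ,
\ee
and we put $A=0$ for $\lambda\le\lambda_*$. Then $A/N$ is the rate function $\mathcal L(\lambda)$ of \cite{LD}, evaluated with the empirical measure $\rho_N$ of $V$. We will see that $4A\le K\le12A$. We also write
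\be
p_j=z_+-v_j,\qquad q_j=z_--v_j,\qquad h_j=\frac{t}{p_jq_j},\qquad
\Phi(w)=-\kappa\Big[\frac{(w-\lambda)^2}{2t}+\sum_j\log(w-v_j)\Big].
\ee

\subsection{First result: tail probability and density}
Let $\cC$ be a contour from $\infty e^{-4\pi i/5}$ to $\infty e^{4\pi i/5}$ that meets the real axis only at $z_-$. With principal branches, set
\be
\Theta_k=\sqrt{\frac{2\pi\kappa a_-}{t}}\int_\cC\frac{dw}{2\pi i}\Big(\frac{z_+-w}{\delta}\Big)^{k-\beta}e^{\Phi(w)-\Phi(z_-)},\qquad k=0,1 .
\ee
These factors have a probabilistic meaning. Take independent gamma variables $\gamma_j$ of unit scale and shape $\alpha_j=\kappa\delta/p_j$. Let $g$ be the density of
\be\label{X}
X=\sum_j\frac{\gamma_j-\alpha_j}{q_j},\qquad\text{and put}\quad \Theta=\sqrt{2\pi\,{\rm Var}X}\;g(0).
\ee
A Gaussian $X$ would give $\Theta=1$.

\begin{theorem}\label{T1}
For each $\beta>0$ there is $A_0$ such that the following holds for all $N\ge1$, $J>0$, $V$ and $\lambda$ with $A\ge A_0$. Put
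\be
\Pi=\frac{\Gamma(\kappa)}{2\pi}\sqrt{\frac{a_+}{a_-}}\;(\kappa K)^{-\kappa}\,e^{-\beta A}.
\ee
Then the tail and the density $P(\lambda)$ of $\lm$ satisfy
\be\label{main}
\Prob(\lm\ge\lambda)=\Theta_0\,\Pi\,\big(1+O(1/A)\big),\qquad
P(\lambda)=\frac{\kappa\delta}{t}\,\Theta_1\,\Pi\,\big(1+O(1/A)\big).
\ee
Moreover
\be\label{theta}
c\le\Theta\le C,\qquad \Theta_k=\Theta+O(A^{-1/2}),\qquad \Theta_k=1+O\Big(\frac1A+\frac{t}{a_-q_1^2}\Big).
\ee
\end{theorem}

We will also show that $1/(9K)\le a_+/a_-\le1$. Hence, for $A\ge A_0$,
\be\label{twosided}
cA^{-(\beta+1)/2}e^{-\beta A}\le\Prob(\lm\ge\lambda)\le CA^{-\beta/2}e^{-\beta A}.
\ee
Since $A$ increases continuously with $\lambda$, it follows that along any sequence $(N,J,V,\lambda)$ the tail probability tends to zero if and only if $A\to\infty$. So Theorem \ref{T1} covers the entire upper tail. In particular there is no intermediate regime between typical and large deviations, as assumed in \cite{LD}, provided that the rate is computed from $\rho_N$.

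\subsection{The delocalized and localized regimes}
In the setting of \cite{LD}, $J$ is fixed, $\|V\|$ is bounded, $\rho_N\to\rho$ weakly, and $v_1\to v_e=\max{\rm supp}\,\rho$. Put
\[
f_\infty(z)=z+J^2\int\frac{\rho(dv)}{z-v},\qquad \lambda_{\rm typ}=\inf_{z>v_e}f_\infty(z),\qquad \lambda_e=f_\infty(v_e+)\le\infty .
\]

\begin{corollary}\label{C1}
In this setting fix $\lambda>\lambda_{\rm typ}$. Then $A/N\to\mathcal L(\lambda)$, and $\delta$ and $a_+$ have positive limits. In (i) and (ii), error terms may depend on $\lambda$, $J$ and the sequence $V$.

(i) If $\lambda<\lambda_e$, then $a_-$ has a finite positive limit and
\[
\Prob(\lm\ge\lambda)=\frac{\Gamma(\kappa)}{2\pi}\sqrt{\frac{a_+}{a_-}}\Big(\frac{J^2}{\kappa Na_+\delta^2}\Big)^{\kappa}e^{-\beta A}\,\big(1+O(1/N)\big).
\]

(ii) Let $\lambda>\lambda_e$. Suppose that $v_1$ has a fixed multiplicity $k$ and that $N^{-1}\sum_{j>k}(v_1-v_j)^{-1}\to\int\rho(dv)/(v_e-v)$. Then
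\[
\Prob(\lm\ge\lambda)\sim\frac{\Gamma(\kappa)(k\kappa)^{k\kappa-1/2}e^{-k\kappa}}{\sqrt{2\pi}\,\Gamma(k\kappa)}\;
\frac{J\sqrt{ka_+/N}}{\lambda-\lambda_e}\Big(\frac{J^2}{\kappa Na_+\delta^2}\Big)^{\kappa}e^{-\beta A}.
\]
\end{corollary}

The hypothesis of (ii) holds with $k=1$ when the $v_j$ are the quantiles of $\rho$, starting from $v_1=v_e$. Across the transition, the crossover is given by $\Theta$ and $a_-$. Note that $A$ cannot be replaced by $N\mathcal L(\lambda)$ in these formulas, since the difference need not be bounded.

\subsection{Second result: generating function}
Given $s>0$, choose the unique $\lambda>\lambda_*$ with $\delta=2J^2s/\beta$. Then $Ns\lambda-\beta A=N\phi(s)$, where $\phi$ is the scaled cumulant generating function of \cite{LD}, evaluated with $\rho_N$. Define $\tilde\Theta$ as in \eqref{X}, after adding to $X$ an independent centered Gaussian variable of variance $\kappa a_+/t$.

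\begin{theorem}\label{T2}
As $A\to\infty$, uniformly in $N,J,V,s$, we have $c\le\tilde\Theta\le C$ and
\be
\E e^{Ns\lm}=(1+o(1))\,\tilde\Theta\,\Gamma(\kappa)(\kappa K)^{1/2-\kappa}\sqrt{\frac{a_+}{2\pi(a_++a_-)}}\;e^{Ns\lambda-\beta A}.
\ee
\end{theorem}

\subsection{Top eigenvector and occupation measure}
For $\beta=1,2$ let $y_j$ be the squared modulus of the $j$-th coordinate of the unit top eigenvector of $M$. Write $\langle b\rangle=\sum_jy_jb_j$ for a vector $b$.

\begin{theorem}\label{T3}
Let $\beta\in\{1,2\}$ and $A\ge A_0$. Given $\lm=\lambda$, the density of $y$ on the simplex equals, up to a factor $1+O(1/A)$ uniform in $y$, the probability density proportional to
\be
\langle1/p\rangle^\beta\exp\Big(-\frac\kappa t\Big[\langle(\lambda-v)^2\rangle-\frac12\langle\lambda-v\rangle^2\Big]\Big)\prod_jy_j^{\kappa-1}.
\ee
For every Lipschitz function $F$,
\be\label{occ}
\E\Big[\,\Big|\sum_jF(v_j)(y_j-h_j)\Big|\ \Big|\ \lm=\lambda\Big]\le\frac{CJ\,{\rm Lip}(F)}{\sqrt{Na_+}}.
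\ee
In the setting of Corollary \ref{C1}, for fixed $\lambda>\lambda_{\rm typ}$, the measure $\sum_jy_j\delta_{v_j}$ therefore converges weakly, in conditional probability, to
\be\label{rholambda}
\frac{J^2\rho(dv)}{(z_+^\infty-v)(z_-^\infty-v)}+r_c\,\delta_{v_e}.
\ee
Here $z_\pm^\infty=\lim z_\pm$. If $\lambda<\lambda_e$ then $r_c=0$. Otherwise $z_-^\infty=v_e$ and $r_c=(\lambda-\lambda_e)/(z_+^\infty-v_e)$.
\end{theorem}

Formula \eqref{rholambda} is the occupation measure conjectured in \cite{LD}.

\section{Calculation of the tail}\label{sec:calc}

\subsection{Main idea}
We separate the top eigenvalue from the others, as Boursier and Guionnet \cite{BG} do on the exponential scale. This leaves an integral over $y$ of a moment of the characteristic polynomial of an $(N-1)$-particle system. We evaluate that moment with an error that is uniform in $y$ and in the dimension (Proposition \ref{det}). The integral over $y$ then factorizes exactly into contour integrals, one dominated by $z_+$ and the other by $z_-$.

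All statements are invariant under rescaling, so \emph{from now on $t=1$}. We assume that $K$ is larger than a constant depending on $\beta$, and we write $\sigma=a_-^{-1/2}$.

Subtracting the equations $f(z_\pm)=\lambda$ gives $\sum_jh_j=1$, and then
\be\label{Phiprime}
\Phi'(z_-+\zeta)=\kappa\big(\lambda-f(z_-+\zeta)\big)=\kappa(\delta-\zeta)\zeta\sum_j\frac{h_j}{q_j+\zeta},\qquad
a_+=\delta\sum_j\frac{h_j}{p_j},\qquad a_-=\delta\sum_j\frac{h_j}{q_j}.
\ee
In particular $\Phi(z_+)-\Phi(z_-)=\beta A$, ${\rm Var}X=\kappa a_-$, and $a_--a_+=\delta^2\sum_jh_j^2$. Also $0<a_+<1$.

\begin{lemma}\label{elem}
We have $4A\le K\le12A$ and $\sum_jp_j^{-k}\le a_+\delta^{2-k}$ for $k\ge3$. If $K\ge1$, then
\[
\sum_jh_j^2\le8a_+^2,\qquad a_+\le a_-\le9Ka_+,\qquad \sigma\le\delta/\sqrt K,\qquad \sigma\le\sqrt2\,q_1 .
\]
\end{lemma}
\begin{proof}
For $0\le\zeta\le\delta$, \eqref{Phiprime} and convexity give
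\be\label{sandwich}
a_+(\delta-\zeta)\zeta/\delta\le\lambda-f(z_-+\zeta)\le a_+(\delta-\zeta).
\ee
Integration gives the first claim. The second follows from $p_j\ge\delta$ and $p_j^{-3}\le h_j/p_j$. If $q_j\le\delta$ then $h_j\le2\delta h_j/p_j$, so these $h_j$ sum to at most $2a_+$. If $q_j>\delta$ then $h_j\le2p_j^{-2}$, so their squares sum to at most $4a_+^2/K$. This bounds $\sum h_j^2$, and hence $a_--a_+$. Next, $a_-\ge a_+$ gives $\sigma\le\delta/\sqrt K$. This implies the last bound if $q_1>\delta$. If $q_1\le\delta$, use $a_-\ge\delta/(p_1q_1^2)\ge1/(2q_1^2)$.
\end{proof}

\subsection{Separating the top eigenvalue}
We use three standard facts, valid for all $\beta>0$. First, \eqref{dbm} has a unique strong solution from every initial point \cite{CL}. Second, the symmetrized density at time $1$ is \cite{RV,Dem}
\[
Z_N^{-1}\prod_{i<j}|x_i-x_j|^\beta\,e^{-\kappa(|x|^2+|v|^2)/2}B_v(\kappa x),\qquad
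\frac{Z_N}{Z_{N-1}}=\sqrt{\frac{2\pi}\kappa}\;\frac{N\,\Gamma(N\kappa)}{\kappa^{\kappa(N-1)}\Gamma(\kappa)} .
\]
Here $B_v$ is the multivariate Bessel function with $B_v(0)=1$, and $Z_N$ is Mehta's integral. Third, $B_v$ obeys the branching rule \cite{GK,Fbook}
\[
B_v(x_1,\dots,x_N)=\E_y\big[e^{x_1\langle v\rangle}B_{\mu(y)}(x_2,\dots,x_N)\big].
\]
In this rule $y$ has the Dirichlet law with all parameters $\kappa$, and $\mu(y)\in\R^{N-1}$ is the spectrum of the compression of $V$ to the orthogonal complement of $(\sqrt{y_j})_j$. Thus $\mu$ interlaces $v$, $|v|^2-|\mu|^2=2\langle v^2\rangle-\langle v\rangle^2$, and
\be\label{r}
\prod_k(z-\mu_k)=r(z)\prod_j(z-v_j),\qquad r(z)=\sum_j\frac{y_j}{z-v_j}.
\ee

Let $\cD(\mu)=\E\prod_k(\lambda-\lambda_k(1))_+^\beta$ for the process \eqref{dbm} started at $\mu$. Put $b_j=\lambda-v_j$ and define a measure on the simplex by
\[
\mm(dy)=e^{-\kappa\langle b^2\rangle+\kappa\langle b\rangle^2/2}\prod_{j=1}^N\frac{\kappa^\kappa y_j^{\kappa-1}}{\Gamma(\kappa)}\;dy_1\cdots dy_{N-1}.
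\]
Set $x_1=\lambda$ in the density, integrate the other coordinates over $(-\infty,\lambda)$, and multiply by $N$. This gives
\be\label{KR}
P(\lambda)=\sqrt{\frac\kappa{2\pi}}\,\frac{\Gamma(\kappa)}{\kappa^{\kappa}}\int\cD(\mu(y))\,\mm(dy).
\ee
For $\beta=1,2$, $B_v$ is the Haar integral over eigenvectors, and the branching rule conditions on the first one. So the integrand of \eqref{KR} is then the joint density of $\lm$ and $y$.

The following estimate is proved in Appendix \ref{app:det}.

\begin{proposition}\label{det}
There is $\ve_1=\ve_1(\beta)>0$ with the following property. Let $\mu\in\R^n$, and let $z>\max_k\mu_k$ solve $z+\sum_k(z-\mu_k)^{-1}=\lambda$. Put $m_i=\sum_k(z-\mu_k)^{-i}$ and $a=1-m_2$. If $a>0$ and $\ve:=m_4/a^2+2m_3^2/a^3<\ve_1$, then
\[
\cD(\mu)=(1+O(\ve))\,a^{1-3\kappa}\,e^{\kappa(\lambda-z)^2}\prod_k(z-\mu_k)^\beta .
\]
\end{proposition}

We apply it to $\mu=\mu(y)$. By \eqref{r}, the root $z$ solves $f+(\log r)'=\lambda$. On $[z_+,\infty)$ we have
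\[
-1/\delta\le(\log r)'<0,\qquad 0\le(\log r)''\le2/\delta^2,\qquad f'\ge a_+,\qquad f''\le2a_+/\delta .
\]
Hence there is a root with $0<z-z_+\le\delta/K$, and $a_+\le a\le a_+(1+4/K)$. Interlacing and Lemma \ref{elem} give $m_3\le a_+/\delta$ and $m_4\le a_+/\delta^2$, so $\ve\le3/K$. The function $\sum_k\log(z-\mu_k)+(\lambda-z)^2/2$ has derivative at most $1/\delta$ in modulus between $z_+$ and the root, so it changes there by at most $1/K$. Therefore, uniformly in $y$,
\be\label{Dy}
\cD(\mu(y))=(1+O(1/K))\,a_+^{1-3\kappa}\,e^{-2\Phi(z_+)}\,r(z_+)^\beta .
\ee
It remains to integrate $r(z_+)^\beta$ against $\mm$.

\subsection{An exact factorization}
Let $\xi_j$ be independent gamma variables of shape $\kappa$ and mean $1$. For a polynomial $R(y)$, let $\hat R(w_1,w_2)$ be the expectation of $R$ at the point with coordinates $\xi_j/((w_1-v_j)(w_2-v_j))$. The next identity is an elementary relative of the hyperbolic representations used for negative moments of determinants \cite{Fyo}.

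\begin{lemma}\label{fact}
For every polynomial $R$,
\be\label{double}
\int R\,d\mm=\kappa\sqrt{\frac\kappa{2\pi}}\;\frac1{2\pi i}\int_{\R+i}dw_1\int_{\R-i}dw_2\,(w_1-w_2)\,e^{\Phi(w_1)+\Phi(w_2)}\hat R(w_1,w_2).
\ee
\end{lemma}
\begin{proof}
It suffices to take $R=\prod y_j^{n_j}$. We have
\[
e^{-\kappa\langle b^2\rangle+\kappa\langle b\rangle^2/2}=\sqrt{2\kappa/\pi}\int_\R e^{-\kappa m^2-\kappa\langle(m+b)^2\rangle}\,dm .
\]
At fixed $m$ the simplex integral is a convolution of gamma densities. By Laplace inversion,
\[
\int R\,d\mm=\kappa\sqrt{2\kappa/\pi}\,\prod_j\E\xi_j^{n_j}\int_\R dm\oint\frac{du}{2\pi i}\,e^{\kappa(u-m^2)}\prod_j\big(u+(m+b_j)^2\big)^{-\kappa-n_j},
\]
where $u$ runs counterclockwise around $(-\infty,0]$. Take the parabola $u=-d^2$, $d\in\R+i$, so that $\oint du=\int_{\R+i}2d\,{\rm d}d$. Substitute $w_{1,2}=\lambda+m\pm d$. Then $u+(m+b_j)^2=(w_1-v_j)(w_2-v_j)$ and $dw_1dw_2=2\,dm\,{\rm d}d$. The arguments of the two factors lie in $(0,\pi)$ and $(-\pi,0)$, so the principal branches agree.
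\end{proof}

\subsection{The contour through $z_-$}
Write $w=z_-+\zeta$. We fix $\cC$ to be symmetric under conjugation, with upper half $\cC_+$ given by
\be
\zeta(u)=\delta-\big(\delta^2-2ue^{3\pi i/5}\big)^{1/2},\qquad u\ge0 .
\ee

\begin{lemma}\label{contour}
(a) On $\cC$ we have $|q_j+\zeta|\asymp q_j+|\zeta|$, $|d\zeta|\asymp d|\zeta|$, and
\be\label{decay}
|e^{\Phi(w)-\Phi(z_-)}|\le C\exp\big(-c|\zeta|/\sigma-c\,a_+|\zeta|\min(|\zeta|,\delta)\big).
\ee
(b) Fix $k\in\R$ and $L\ge0$. For $|x|\le L\sqrt{a_+}$ and $K$ large depending on $L$,
\[
\int_\cC\frac{dw}{2\pi i}(1-\zeta/\delta)^ke^{\Phi(w)-\Phi(z_-)+x\zeta}=g(x)+O_{k,L}(\sigma K^{-1/2}).
\]
(c) For $|x|\le c/\sigma$ we have $g(x)\asymp\sigma$.
\end{lemma}
\begin{proof}
(a) On $\cC_+$ we have $(\delta-\zeta)d\zeta=e^{3\pi i/5}du$ and $\arg(\delta-\zeta)\in(-\pi/5,0]$. So $\arg d\zeta$ and $\arg\zeta$ both lie in $[3\pi/5,4\pi/5)$, which gives the first two claims. Since $\arg(\zeta/(q_j+\zeta))\in[0,4\pi/5)$, every term of $d\Phi$ in \eqref{Phiprime} has argument in $[3\pi/5,7\pi/5]$. With $\varrho=|\zeta|$ this yields
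\[
-\frac{d\re\Phi}{d\varrho}\ge c\,\delta\sum_j\frac{h_j\varrho}{q_j+\varrho}\ge c\max\big(a_-\min(\varrho,\sigma),\,a_+\min(\varrho,\delta)\big).
\]
The last step uses that $\varrho/(q_j+\varrho)$ is increasing, that $\sigma\le\sqrt2q_j$, and that $q_j+\delta=p_j$. Integration gives \eqref{decay}.

(b) Let
\[
\psi(\zeta)=\log\E e^{-\zeta X}=\kappa\delta\zeta-\sum_j\alpha_j\log(1+\zeta/q_j),\qquad
\psi'(\zeta)=\kappa\delta\zeta\sum_j\frac{h_j}{q_j+\zeta}.
\]
Let $\cC'$ follow $\cC$ up to $|\zeta|=\delta/10$ and then continue along the tangent rays. On its upper half, $\arg\zeta$ and $\arg d\zeta$ lie in $[3\pi/5,13\pi/20]$. So the terms of $d\psi$ have argument in $[3\pi/5,13\pi/10]$, and $e^\psi$ satisfies \eqref{decay} on $\cC'$. Laplace inversion gives
\be\label{ginv}
g(x)=\int_{\cC'}e^{\psi(\zeta)+x\zeta}\frac{d\zeta}{2\pi i},\qquad x>-\kappa\delta .
\ee
On the common part of the contours, \eqref{Phiprime} shows that
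\[
\Phi(w)-\Phi(z_-)-\psi(\zeta)=O(a_-|\zeta|^3/\delta)=O(K^{-1/2}|\zeta/\sigma|^3).
\]
Also $|\zeta|/\delta\le K^{-1/2}|\zeta/\sigma|$. The second term in the exponent of \eqref{decay} absorbs $e^{x\zeta}$, and the parts $|\zeta|>\delta/10$ contribute $O_{k,L}(\sigma e^{-c\sqrt K})$. This proves (b).

(c) Lemma \ref{elem} gives $1/\sigma\le3\delta$. So \eqref{ginv} gives $g\le C\sigma$ and $|g'|\le C\sigma^2$ for $|x|\le c/\sigma$, and it suffices to prove $g(0)\ge c\sigma$. For $\eta>0$,
\[
\im\psi(x+i\eta)=\kappa\delta\eta-\sum_j\alpha_j\arg(q_j+x+i\eta)
\]
is strictly increasing in $x$ and positive at $x=0$. For $\eta<\eta_*=\pi\sum_j\alpha_j/(\kappa\delta)$ it has a unique zero $x(\eta)<0$, and $x(\eta)\to-\infty$ as $\eta\uparrow\eta_*$. Moving the contour onto this curve and its conjugate gives
\[
g(0)=\frac1\pi\int_0^{\eta_*}e^{\psi(x(\eta)+i\eta)}\,d\eta,
\]
with a positive integrand. For $|\zeta|\le\sigma/2$ we have $\psi=\kappa\zeta^2/(2\sigma^2)+O(|\zeta/\sigma|^3)$. Hence for $\eta\le c\sigma$ we get $-\eta\le x(\eta)<0$, and the integrand is bounded below.
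\end{proof}

Parts (b) and (c) give the first two claims of \eqref{theta}. For the third, put $u=\zeta/\sigma$ and $\eta=\sigma\max(1/\delta,1/q_1)$. We may assume that $\eta$ is small. By \eqref{Phiprime}, for $|u|\le\eta^{-1/3}$ the integrand of $\Theta_k$ is
\[
e^{\kappa u^2/2}\big(1+\eta(e_1u+e_3u^3)+O(\eta^2(1+|u|)^6)\big),
\]
with bounded coefficients $e_1,e_3$. The odd terms integrate to zero, and \eqref{decay} controls the remaining range. Thus $\Theta_k=1+O(\eta^2)$, as claimed.

\subsection{Moments of $r(z_+)$}
Define $\mathcal Z_m=\int(\delta\,r(z_+)/a_+)^m\,d\mm$.

\begin{lemma}\label{moments}
For real $m\in[0,2\beta]$,
\be\label{Zm}
\mathcal Z_m=(1+O(1/K))\,\frac{\kappa\delta}{\sqrt{a_+}}\,e^{\Phi(z_+)}\int_\cC\frac{dw}{2\pi i}(1-\zeta/\delta)^{1-m}e^{\Phi(w)} .
\ee
\end{lemma}
\begin{proof}
First let $m\le2\beta+3$ be a nonnegative integer. On the simplex, $\delta\,r(z_+)=1-\sum_jy_jq_j/p_j$. We apply \eqref{double} to $R=(1-\sum_jy_jq_j/p_j)^m$. Then $\hat R$ is the $m$-th moment associated with the cumulants
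\[
\mathsf c_1=1-\sum_je_j,\qquad \mathsf c_n=(-1)^n(n-1)!\,\kappa^{1-n}\sum_je_j^n\quad(n\ge2),\qquad e_j=\frac{q_j}{p_j(w_1-v_j)(w_2-v_j)} .
\]

\emph{Deformation.} Move $\R+i$ onto $\cC_+\cup[z_-,\infty)$, and $\R-i$ onto the conjugate path. The Gaussian factor in $e^\Phi$ justifies this. The integrand is antisymmetric in $(w_1,w_2)$. So the part with both variables real vanishes, and the two mixed parts combine into an integral over $w_1\in[z_-,\infty)$, $w_2\in\cC$. We call
\[
w_1=z_++x,\quad x\ge-\delta/2,\qquad w_2=z_-+\zeta\in\cC
\]
the main region. The remainder consists of $[z_-,z_+-\delta/2]\times\cC$ and $\cC_+\times\overline{\cC_+}$. By \eqref{sandwich} and convexity of $f$,
\be\label{realdecay}
\Phi(z_++x)-\Phi(z_+)\le-\kappa a_+x^2/6,\qquad x\ge-\delta .
\ee

\emph{Remainder.} Put $\zeta_i=w_i-z_-$. Here $|e_j|\le Ch_j$, so $|\mathsf c_n|\le Ca_+^n$ for $n\ge2$. Also
\[
|\mathsf c_1|=\Big|\sum_jh_j\Big(1-\frac{q_j^2}{(q_j+\zeta_1)(q_j+\zeta_2)}\Big)\Big|\le CKa_+\frac{|\zeta_1|+|\zeta_2|}\delta .
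\]
By \eqref{decay} and \eqref{realdecay}, $|e^{\Phi(w_1)-\Phi(z_+)}|\le Ce^{-cK-c|\zeta_1|/\delta}$. The right side of \eqref{Zm} is of order $\delta a_+^{-1/2}\sigma e^{\Phi(z_+)+\Phi(z_-)}$, by Lemma \ref{contour}. Relative to it, the remainder is $O(K^Ce^{-cK})$.

\emph{Main region.} Put $\hat x=\sqrt{a_+}\,x$ and $\hat\zeta=\zeta/\sigma$. Now $e_j=p_j^{-2}(1+x/p_j)^{-1}(1+\zeta/q_j)^{-1}$, and both brackets are bounded away from zero. Lemma \ref{elem} gives $|\mathsf c_n|\le Ca_+^nK^{1-n}$ for $n\ge2$. We expand $e_j$ to second order and use
\[
1-\sum p_j^{-2}=a_+,\qquad \sum p_j^{-2}q_j^{-1}=a_+/\delta,\qquad \sum p_j^{-4}\le a_+/\delta^2,\qquad \sum h_j^2\le a_-/\delta^2 .
\]
This gives
\[
\frac{\mathsf c_1}{a_+}=1+\frac{\zeta+\vartheta x}\delta+O\Big(\frac{\hat x^2+|\hat\zeta|^2}K\Big),\qquad \vartheta=\frac\delta{a_+}\sum_jp_j^{-3}\in[0,1].
\]
Therefore
\[
\frac{(w_1-w_2)\hat R}{\delta a_+^m}=1+(m-1)\frac\zeta\delta+(1+m\vartheta)\frac x\delta+O\big(K^{-1}(1+|\hat x|+|\hat\zeta|)^{2m+2}\big).
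\]
On $x\ge-\delta/2$, Lemma \ref{elem} also gives
\[
\Phi(z_++x)-\Phi(z_+)=-\kappa\hat x^2/2+e_3\hat x^3+O(\hat x^4/K),
\]
with a constant $e_3=O(K^{-1/2})$. By Laplace's method, dominated by \eqref{realdecay}, the integral over $x$ yields $\sqrt{2\pi/(\kappa a_+)}\,e^{\Phi(z_+)}(1+O(1/K))$. The term $x/\delta$ is odd at leading order and contributes a relative $O(1/K)$. Hence
\be\label{Zint}
\mathcal Z_m=\frac{\kappa\delta}{\sqrt{a_+}}\,e^{\Phi(z_+)}I\,\big(1+(m-1)\chi+O(1/K)\big),\qquad
I=\int_\cC e^\Phi\frac{dw}{2\pi i},\qquad \chi=\frac1I\int_\cC\frac\zeta\delta\,e^\Phi\frac{dw}{2\pi i}.
\ee
Here $I\asymp\sigma e^{\Phi(z_-)}$, and $\chi=O(K^{-1/2})$ is real.

\emph{Real $m$.} The function $\log\mathcal Z_m$ is convex in $m$, and at the integers it is within $O(1/K)$ of an affine function. On $[n,n+1]$ it lies below its chord and above the extension of its chord on $[n+1,n+2]$. So \eqref{Zint} holds for all real $m\in[0,2\beta]$. Expanding $(1-\zeta/\delta)^{1-m}$ shows that the integral in \eqref{Zm} is $I(1+(m-1)\chi+O(1/K))$, which completes the proof.
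\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}
Combining \eqref{KR}, \eqref{Dy} and \eqref{Zm} with $m=\beta$, we obtain
\be\label{dens}
P(\lambda)=(1+O(1/K))\,\kappa\,T_1,\qquad
T_k=\sqrt{\frac\kappa{2\pi}}\frac{\Gamma(\kappa)}{\kappa^\kappa}\,a_+^{1/2-\kappa}\int_\cC\frac{dw}{2\pi i}(z_+-w)^{k-\beta}e^{\Phi(w)-\Phi(z_+)} .
\ee
Since $T_k=\delta^k\Theta_k\Pi$, this is the density formula in \eqref{main}.

For the tail, differentiate $T_0$ in $\lambda$, keeping the contour fixed. The exponent has derivative $-\kappa(z_+-w)$, which produces $-\kappa T_1$. The other terms come from
\be\label{derivs}
\frac{dz_+}{d\lambda}=\frac1{a_+},\qquad 0\le\frac{da_+}{d\lambda}=\frac{f''(z_+)}{a_+}\le\frac2\delta ,
\ee
and by Lemma \ref{contour} they are $O(T_0/(a_+\delta))=O(T_1/K)$. Thus $-dT_0/d\lambda=(1+O(1/K))P(\lambda)$. Since $K$ increases with $\lambda$ and $T_0\to0$ at infinity, integration over $[\lambda,\infty)$ finishes the proof. \qed

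\section{Prefactors in the two regimes}

We prove Corollary \ref{C1}, and in this section only we restore $t=J^2/N$. On $(v_e,\infty)$, $f\to f_\infty$ locally uniformly, together with its derivatives. So $z_+$ tends to the larger root of $f_\infty=\lambda$, and $z_-$ tends to the smaller root if $\lambda<\lambda_e$ and to $v_e$ otherwise. The integrand in \eqref{defs} is bounded, so $A/N\to\mathcal L(\lambda)$. In case (i), $a_-$ and $q_1$ have positive limits, and \eqref{theta} gives $\Theta_0=1+O(1/N)$.

In case (ii), the hypothesis and weak convergence imply
\[
\lim_{\eta\downarrow0}\limsup_N\frac1N\sum_{j>k,\ v_j>v_e-\eta}\frac1{v_1-v_j}=0 .
\]
Hence $N(v_1-v_{k+1})\to\infty$ and $t\sum_{j>k}q_j^{-1}\to\lambda_e-v_e$. The equation $f(z_-)=\lambda$ then gives $kt/q_1\to\lambda-\lambda_e$. Moreover $t\sum_{j>k}q_j^{-2}=O(1/(v_1-v_{k+1}))=o(N)$, so
\[
a_-\sim\frac{kt}{q_1^2}\sim\frac{(\lambda-\lambda_e)^2}{kt}.
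\]
The same bounds and $\alpha_1\to\kappa$ show that $\psi(u/q_1^{-1})=\psi(q_1u)\to k\kappa(u-\log(1+u))$. By dominated convergence in \eqref{ginv}, $\Theta$ tends to its value for a single gamma variable of shape $k\kappa$, which is $\sqrt{2\pi}(k\kappa)^{k\kappa-1/2}e^{-k\kappa}/\Gamma(k\kappa)$. Substitution in \eqref{main} gives (ii). \qed

\section{Generating function}

We prove Theorem \ref{T2}. With $t=1$, the parameter $Ns$ becomes $\theta=\kappa\delta$. Quantities without an argument are evaluated at $\lambda$. We split $\int e^{\theta x}P(\lambda+x)\,dx$ into three ranges, with $L$ large and fixed and $c_0$ small.

\medskip\noindent{\bf Central range $|x|\le L\sqrt{a_+}$.} By \eqref{derivs}, $z_+$ moves by $o(\delta)$ and $a_+$ by $o(a_+)$. The first two $\lambda$-derivatives of $-\Phi(z_+)$ are $\kappa(\lambda-z_+)$ and $\kappa(1-1/a_+)$. So the exponent in \eqref{dens}, taken at $\lambda+x$, equals
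\[
\Phi(w)-\Phi(z_+)-\theta x+\kappa x\zeta-\kappa x^2/(2a_+)+o(1),
\]
where the $o(1)$ does not depend on $w$. Lemma \ref{contour}(b) gives
\be\label{central}
e^{\theta x}P(\lambda+x)=\Gamma(\kappa)(\kappa K)^{1-\kappa}\frac{e^{-\beta A}}\delta\,\sqrt{\frac\kappa{2\pi a_+}}\,e^{-\kappa x^2/(2a_+)}\big(g(\kappa x)+o(\sigma)\big).
\ee
The integral of $\sqrt{\kappa/(2\pi a_+)}\,e^{-\kappa x^2/(2a_+)}g(\kappa x)$ over $\R$ is $\tilde\Theta/\sqrt{2\pi\kappa(a_++a_-)}$.

This integral is of order $\sigma$, and the part $|x|>L\sqrt{a_+}$ contributes $O(\sigma e^{-cL^2})$ to it. Indeed, for $|\kappa x|\le c/\sigma$ we use Lemma \ref{contour}(c) and $\sqrt{a_+}\le1/\sigma$. For larger $x$ the Gaussian factor is at most $C\sigma e^{-cx^2/a_+}$, and $g$ has mass one. Thus $\tilde\Theta\asymp1$, and the central range gives the stated formula up to a relative error $O(e^{-cL^2})+o(1)$. After dividing by $e^{\theta\lambda}$, this main term is of order $\delta\sqrt{a_+}\,\Pi$.

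\medskip\noindent{\bf Intermediate range $L\sqrt{a_+}<|x|\le c_0a_+\delta$.} We have $dA/d\lambda=\delta/2$ and $d\delta/d\lambda=1/a_++1/a_-$. Together with \eqref{derivs}, this shows that $a_+,\delta,K$ change by bounded factors in this range. The function
\[
\ell(x)=\theta x-\beta A(\lambda+x)+\beta A
\]
is concave on $\R$, and it is at most $-cx^2/a_+$ for $|x|\le c_0a_+\delta$. Next,
\[
f''(z_-)=2\sum_jq_j^{-3}\le2a_-(1/\delta+1/q_1)\le Ca_-^{3/2},
\]
so $\sqrt{a_-}$ is $C$-Lipschitz in $\lambda$. Theorem \ref{T1} now gives
\[
e^{\theta x}P(\lambda+x)\le C\delta\,\Pi\,(1+|x|/\sqrt{a_+})\,e^{-cx^2/a_+}.
\]
This range has relative weight $O(e^{-cL^2})$.

\medskip\noindent{\bf Outer range.} By \eqref{twosided}, $\Prob(\lm\ge\lambda')\le Ce^{-\beta A(\lambda')}$ for all real $\lambda'$. At $x=\pm c_0a_+\delta$ we have $\ell\le-cK$ and $|\ell'|\ge c\delta$. Integration by parts and concavity bound the outer range by $Ce^{-\beta A-cK}$. The main term is at least $K^{-C}e^{-\beta A}$ by Lemma \ref{elem}, so this range is negligible. Let $A\to\infty$ and then $L\to\infty$. \qed

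\section{Eigenvector and occupation measure}

We prove Theorem \ref{T3}. Its first assertion follows from \eqref{KR} and \eqref{Dy}, because $r(z_+)=\langle1/p\rangle$.

For \eqref{occ}, we may assume $F(v_1)=0$ and ${\rm Lip}(F)=1$, so that $|F(v_j)|\le q_j$. Apply Lemma \ref{fact} to $R=(\sum_jF(v_j)(y_j-h_j))^2$. With $d_j=1/((w_1-v_j)(w_2-v_j))$,
\[
\hat R=\Big(\sum_jF(v_j)(d_j-h_j)\Big)^2+\frac1\kappa\sum_jF(v_j)^2d_j^2 .
\]
In the main region of Lemma \ref{moments}, $q_j|d_j-h_j|\le C(|\zeta|h_j+|x|p_j^{-2})$ and $q_j|d_j|\le C/p_j$. Since $\sum h_j=1$ and $\sum p_j^{-2}<1$,
\[
|\hat R|\le Ca_+^{-1}(1+\hat x^2+|\hat\zeta|^2).
\]
In the remainder, $q_j|d_j-h_j|\le C(|\zeta_1|+|\zeta_2|)q_j^{-2}+\delta h_j$ and $q_j|d_j|\le C/q_j$. Here $\sum q_j^{-2}=1+a_-\le10K$ and $\delta^2=K/a_+$, so the factor $e^{-cK}$ again makes the remainder negligible. Hence $\int R\,d\mm\le C\mathcal Z_0/a_+$. By Cauchy--Schwarz and Lemma \ref{moments}, the left side of \eqref{occ} is at most
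\[
C\,\mathcal Z_\beta^{-1}\Big(\mathcal Z_{2\beta}\int R\,d\mm\Big)^{1/2}\le C/\sqrt{a_+}.
\]
Undoing the rescaling multiplies this by $\sqrt t=J/\sqrt N$.

Finally, $\sum_jh_j\delta_{v_j}$ is the probability measure $J^2\rho_N(dv)/((z_+-v)(z_--v))$. If $\lambda<\lambda_e$, it converges weakly to the first term of \eqref{rholambda}. Otherwise it converges vaguely to that term on $(-\infty,v_e)$, and the remaining mass goes to $v_e$. That mass is
\[
1-J^2\int\frac{\rho(dv)}{(z_+^\infty-v)(v_e-v)}=\frac{f_\infty(z_+^\infty)-f_\infty(v_e)}{z_+^\infty-v_e}=r_c .\qquad\qed
\]

\appendix
\bigskip
\begin{center}{\large\bf Appendix}\end{center}

\section{The moment of the characteristic polynomial}\label{app:det}

We prove Proposition \ref{det} by constructing sub- and supersolutions of the backward equation. They are built from the characteristics of the complex Burgers equation, a standard tool for Dyson Brownian motion (see, e.g., \cite{HL}). The notation below is local to this appendix. The case $n=0$ is trivial, so let $n\ge1$.

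\subsection{Calculus along characteristics}
Let $\tau\in[0,1]$ be the remaining time and $\mu\in\R^n$ the current configuration. Write $\cD(\tau,\mu)$ for the expectation of $\prod_k(\lambda-\lambda_k(\tau))_+^\beta$ started from $\mu$. The space-time generator is
\[
\cG=-\partial_\tau+\frac1\beta\sum_j\partial_j^2+\sum_{j\ne k}\frac{\partial_j}{\mu_j-\mu_k},\qquad
e^{-W}\cG e^W=\cG W+\frac1\beta|\nabla W|^2 .
\]
Let $z$ solve $z+\tau\sum_j(z-\mu_j)^{-1}=\lambda$. For $\im\lambda>0$ we take the unique root in the upper half plane \cite{Biane}. For real $\lambda$ we take the root $z>\max\mu_j$ with $a>0$, when it exists. Here
\[
p_j=z-\mu_j,\quad m_k=\sum_jp_j^{-k},\quad a=1-\tau m_2,\quad \omega=\frac\tau a,\quad c_k=\omega m_k\ \ (k\ge3),\quad S=\sum_j\log p_j+\frac{\tau m_1^2}2 .
\]
Primes denote $\partial_\lambda=a^{-1}d/dz$. Since $S$ is the stationary value of $\sum\log(z-\mu_j)+(\lambda-z)^2/(2\tau)$,
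\[
S'=m_1,\qquad \partial_\tau S=-m_1^2/2,\qquad \partial_jS=-1/p_j,\qquad \partial_jz=-\omega/p_j^2 .
\]
Using $\sum_{j\ne k}(\mu_j-\mu_k)^{-1}p_j^{-1}=(m_1^2-m_2)/2$, we find
\be\label{GS}
\cG S=B:=\Big(\frac12-\frac1\beta\Big)m_2-\frac{c_4}\beta .
\ee

Give $c_k$ the weight $k-2$. Let $P_k$ denote any polynomial in $c_3,c_4,\dots$ that is homogeneous of weight $k$, with coefficients depending only on $\beta$. The rules
\[
\frac{da}{dz}=2ac_3,\qquad \frac{d\omega}{dz}=-2\omega c_3,\qquad \frac{dc_k}{dz}=-kc_{k+1}-2c_3c_k
\]
give, for $k\ge1$,
\be\label{rules}
\tau\,\partial_\lambda^kB=a^{1-k}(P_k+\omega P_{k+2}),\qquad
\partial_\lambda^k\frac1{p_j}=a^{-k}\sum_{i=2}^{k+1}p_j^{-i}P_{k+1-i}.
\ee
Now $z=\lambda-\tau S'$, $1/a=1-\tau S''$, and $\cG$ commutes with $\partial_\lambda$. Therefore
\be\label{Gza}
\cG z=m_1+P_1+\omega P_3,\qquad
\partial_j\log a=-2\omega(p_j^{-3}+c_3p_j^{-2}),\qquad
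\cG\log a=m_2+P_2+\omega P_4 .
\ee

\subsection{An a priori bound from complex $\lambda$}
Let $\lambda=E+i\eta$ with $\eta>0$, and put
\[
Y=\im z,\qquad b=\frac\eta Y=1-\tau\sum_j|p_j|^{-2},\qquad \he=\frac\tau{\eta Y},\qquad
U_\eta=e^{\beta\re S}|a|^{1-\beta}b^{-\kappa}.
\]

\begin{lemma}\label{apriori}
There is $\ve_0(\beta)>0$ such that $\he\le\ve_0$ implies $\E\prod_k|E-\lambda_k(\tau)|^\beta\le CU_\eta(\tau,\mu)$.
\end{lemma}
\begin{proof}
Assume $\he\le1$. We have the identities
\[
\re a=b+2\tau Y^2\sum_j|p_j|^{-4},\qquad \tau\sum_j\frac1{\bar p_jp_j^2}=\frac{a-b}{2iY}.
\]
They imply $\re a\ge b$ and $|a-b|\le|a|$, and then
\[
|\omega|\sum_j|p_j|^{-4}\le\frac1{2Y^2},\qquad \Big|\omega\sum_j\frac1{\bar p_jp_j^2}\Big|\le\frac1{2Y},\qquad |c_3|\le\frac3{2Y},\qquad |\omega|\le\he Y^2 .
\]
Since $|p_j|\ge Y$, it follows that $P_k=O(Y^{-k})$. It also follows that $|\nabla\log Y|^2$ and $|\nabla\log a|^2$ are $O(\he/Y^2)$, and that $\nabla\re S\cdot\nabla\log Y$ and $\nabla\re S\cdot\nabla\log a$ are $O(Y^{-2})$. By \eqref{GS} and \eqref{Gza}, up to errors $O(Y^{-2})$,
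\[
\cG(\beta\re S)=(\kappa-1)\re m_2,\qquad \cG\log|a|=\re m_2,\qquad \cG\log Y=-\sum_j|p_j|^{-2}.
\]
In addition, $\beta|\nabla\re S|^2=\kappa\re m_2+\kappa\sum_j|p_j|^{-2}$. The exponents in $U_\eta$ make these leading terms cancel, so $\cG U_\eta=O(Y^{-2})U_\eta$. In the same way,
\[
\cG\he=-Y^{-2}(1+O(\he)),\qquad \nabla\log U_\eta\cdot\nabla\he=O(\he/Y^2),\qquad |\nabla\he|^2=O(\he^3/Y^2).
\]
Let $W_\eta=U_\eta e^{\Lambda\he}$ with $\Lambda=\ve_0^{-5/2}$. For $\he\le\ve_0$ and $\ve_0$ small,
\[
\cG W_\eta\le Y^{-2}\big[C-\Lambda(1-C\ve_0)+C\Lambda^2\ve_0^3\big]W_\eta\le0 .
\]

Each time $\he$ reaches $\ve_0$, we double $\eta$. We claim that this does not increase $W$. Indeed $\partial_\eta Y=\re(1/a)\in(0,Y/\eta]$, so both $Y$ and $b$ are nondecreasing in $\eta$. Hence $\he\ge\ve_0/4$ on $[\eta,2\eta]$, and $\he\le\ve_0/2$ at $2\eta$. Moreover
\[
\partial_\eta\re S=\frac{Y-\eta}\tau\le\frac1{\eta\he},\qquad |\partial_\eta\log a|=\frac{2|c_3|}{|a|}\le\frac3\eta .
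\]
So $\log U$ increases by at most $C/\ve_0$, while $\Lambda\he$ decreases by at least $\ve_0^{-3/2}/2$. The claim follows for small $\ve_0$.

The number of doublings is bounded, because $\he\le\eta^{-2}$. Thus $W$ is a nonnegative supermartingale along the process. At $\tau=0$ it equals $\prod_k|E+i\eta-\lambda_k|^\beta\ge\prod_k|E-\lambda_k|^\beta$. The lemma follows with $C=e^{\Lambda\ve_0}$.
\end{proof}

Now let $\lambda$ be real and $\tau>0$, and set
\[
U=e^{\beta S}a^{1-3\kappa},\qquad \ve=\omega(c_4+2c_3^2).
\]
At $\tau=1$ these are the quantities of Proposition \ref{det}. On the upper half plane, $S'$ is the Stieltjes transform of a positive measure $\nu$, namely $n$ times a free convolution with a semicircle law \cite{Biane}. The real root continues this function analytically across $[\lambda,\infty)$, so $\nu$ is supported to the left of $\lambda$. Put $M_k=\int(\lambda-x)^{-k}\nu(dx)$. Differentiating $S$ gives
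\be\label{M4}
1/a=1+\tau M_2,\qquad \ve=\tau^2a^2M_4=-\tau^2a^2S''''/6 .
\ee

We compare $\lambda$ with $\lambda+i\eta$, where $\eta^2=L\tau a$ and $L=2/\ve_0$. Suppose that $L\ve\le1/16$. Since $M_3^2\le M_2M_4$ and $\tau M_2\le1/a$,
\begin{gather*}
\re S(\lambda+i\eta)-S(\lambda)\le\frac{\eta^2M_2}2\le\frac L2,\qquad
\Big|\frac1{a(\lambda+i\eta)}-\frac1a\Big|\le2\tau\eta M_3\le\frac{2\sqrt{L\ve}}a\le\frac1{2a},\\
\frac1b=1+\tau\int\frac{\nu(dx)}{(\lambda-x)^2+\eta^2}\in\Big[\frac{1-L\ve}a,\frac1a\Big].
\end{gather*}
Hence $\he=\tau b/\eta^2\le\ve_0$ and $U_\eta\le CU$. By Lemma \ref{apriori} there is $C_1=C_1(\beta)\ge1$ such that
\be\label{crude}
\cD(\tau,\mu)\le C_1U\qquad\text{whenever }\ve\le\ve_0/32 .
\ee

\subsection{The sharp estimate}
Let $\lambda$ be real and $\ve\le1$. Then $c_4$ and $c_3^2$ are at most $\ve/\omega$, and $p_j^{-2}\le\sqrt\ve/\omega$. Every monomial of weight $k\ge2$ contains $c_3^2$ or some $c_i$ with $i\ge4$. Consequently
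\be\label{Pk}
|P_k|\le C\,\frac\ve\omega\Big(\frac{\sqrt\ve}\omega\Big)^{(k-2)/2},\qquad k\ge2 .
\ee
In $\cG U/U$ the coefficient of $m_2$ is $(\kappa-1)+\beta+(1-3\kappa)=0$. By \eqref{GS} and \eqref{Gza}, what remains is
\be\label{GU}
\cG U/U=P_2+\omega P_4=O(\ve/\omega).
\ee

Next we apply $\cG$ to $\ve=-\tau^2a^2S''''/6$. The factors $\tau^2$ and $a^2$ give the leading term $-2\ve/\tau+2m_2\ve=-2\ve/\omega$. By \eqref{rules} and \eqref{Gza},
\[
\tau^2a^2B''''=\omega P_4+\omega^2P_6,\qquad \tau^2a^2\partial_jS''''=\omega^2\sum_{i=2}^5p_j^{-i}P_{5-i}.
\]
The gradient $\partial_j\ve$ has the same form as the last expression. All remaining terms are therefore of the form $\omega P_4+\omega^2P_6$, and \eqref{Pk} gives
\be\label{Geps}
\cG\ve+\frac2\beta\nabla\log U\cdot\nabla\ve=-\frac\ve\omega\big(2+O(\sqrt\ve)\big).
\ee
Choose $\ve_1\le\ve_0/32$ small enough, and put
\[
U_+=U(1+C_1\ve/\ve_1),\qquad U_-=U(1-\ve/\ve_1).
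\]
By \eqref{GU} and \eqref{Geps}, $\cG U_+\le0\le\cG U_-$ on $\{\ve\le\ve_1\}$. By \eqref{crude}, $U_-\le\cD\le U_+$ on $\{\ve=\ve_1\}$.

Start the process at $\tau=1$ with $\ve<\ve_1$, and stop it when $\ve=\ve_1$ or $\tau=0$. Before stopping,
\[
1-a=\tau m_2\le\tau\sqrt{nm_4}\le a\sqrt n,\qquad \tau m_1^2\le n,\qquad (\tau/a)^{1/2}\le p_j\le\lambda-\mu_j .
\]
These bounds show that the real root persists, with $a\ge1/(1+\sqrt n)$, as long as $\tau>0$. They also show that $U_\pm$ is bounded by a polynomial in $|\mu|$, with coefficients depending on $n$ and $\lambda$. The running maximum of $|\mu|$ has all moments, because $|\mu|^2$ is a multiple of a squared Bessel process. So the stopped $U_+$ is a true supermartingale and the stopped $U_-$ is a true submartingale.

If the process survives until $\tau=0$, its top particle ends at or below $\lambda$. Since the final law has a density, it almost surely ends strictly below. Then $z\to\lambda$, $\ve\to0$, and $U_\pm\to\prod_k(\lambda-\lambda_k(1))^\beta$. Optional stopping and the strong Markov property give $U_-\le\cD\le U_+$ at the starting point. This is Proposition \ref{det}. \qed

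\section{Comparison with known cases}

{\bf Case $V=0$.} Take $J=1$. Then $z_+z_-=1$, $\delta=\sqrt{\lambda^2-4}$ and $a_\pm=\delta/z_\pm$. For fixed $\lambda>2$, Theorem \ref{T1} reads
\[
\Prob(\lm\ge\lambda)=\frac{\Gamma(\kappa)}{2\pi}\,\frac{z_+^{\kappa-1}}{(\kappa N\delta^3)^\kappa}\,e^{-\beta N\mathcal L(\lambda)}\big(1+O(1/N)\big).
\]
For $\lambda=2+xN^{-2/3}$ with $1\ll x\ll N^{4/15}$, it gives
\[
\Prob(\lm\ge\lambda)\sim\frac{\Gamma(\beta/2)}{2\pi(4\beta)^{\beta/2}}\,x^{-3\beta/4}\,e^{-\frac23\beta x^{3/2}} .
\]
This is the right tail of the Tracy--Widom law, with the constant found in \cite{For,BN}.

\medskip\noindent
{\bf Case $N=1$.} Take $v_1=0$, $t=1$ and $\lambda\to\infty$. Then $a_+\to1$, $a_-\sim K\sim\lambda^2$, and
\[
e^{-\beta A}\sim\lambda^\beta e^{\kappa-\kappa\lambda^2/2},\qquad \Theta\to\sqrt{2\pi}\,\kappa^{\kappa-1/2}e^{-\kappa}/\Gamma(\kappa).
\]
Theorem \ref{T1} gives $e^{-\kappa\lambda^2/2}/(\lambda\sqrt{2\pi\kappa})$, which is the tail of a Gaussian variable of variance $2/\beta$. These two cases show that both powers of $A$ in \eqref{twosided} are attained.

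\begin{thebibliography}{99}\small
\bibitem{LD} P. Le Doussal, Large deviations of the largest eigenvalue for deformed GOE/GUE random matrices via replica, arXiv:2503.12148.
\bibitem{KLO} A. Krajenbrink, P. Le Doussal, N. O'Connell, Tilted elastic lines with columnar and point disorder, non-Hermitian quantum mechanics, and spiked random matrices: pinning and localization, Phys. Rev. E 103 (2021).
\bibitem{Maida} M. Ma\"ida, Large deviations for the largest eigenvalue of rank one deformations of Gaussian ensembles, Electron. J. Probab. 12 (2007).
\bibitem{McK} B. McKenna, Large deviations for extreme eigenvalues of deformed Wigner random matrices, Electron. J. Probab. 26 (2021).
\bibitem{HM} J. Husson, B. McKenna, Large deviations for the largest eigenvalue of generalized sample covariance matrices, arXiv:2302.02847.
\bibitem{BG} J. Boursier, A. Guionnet, Large deviations for the extreme eigenvalues of a deformed GOE, arXiv:2408.09256.
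\bibitem{MP} P. Mergny, M. Potters, Right large deviation principle for the top eigenvalue of the sum or product of invariant random matrices, arXiv:2201.11836.
\bibitem{BiG} G. Biroli, A. Guionnet, Large deviations for the largest eigenvalues and eigenvectors of spiked random matrices, arXiv:1904.01820.
\bibitem{For} P. J. Forrester, Spectral density asymptotics for Gaussian and Laguerre $\beta$-ensembles in the exponentially small region, arXiv:1111.1350.
\bibitem{BN} G. Borot, C. Nadal, Right tail expansion of Tracy--Widom beta laws, arXiv:1111.2761.
\bibitem{DV} L. Dumaz, B. Vir\'ag, The right tail exponent of the Tracy--Widom-$\beta$ distribution, arXiv:1102.4818.
\bibitem{Bas} J. Baslingker, Optimal upper tail estimates for the edge eigenvalues of $\beta$-ensembles, arXiv:2610.11239.
\bibitem{BH} E. Br\'ezin, S. Hikami, Correlations of nearby levels induced by a random potential, Nucl. Phys. B 479 (1996).
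\bibitem{Joh} K. Johansson, Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices, Comm. Math. Phys. 215 (2001).
\bibitem{WY} S. Wang, G. Yang, Moderate deviations for the largest eigenvalue of a randomly deformed Gaussian unitary ensemble, arXiv:2608.26745.
\bibitem{CL} E. C\'epa, D. L\'epingle, Diffusing particles with electrostatic repulsion, Probab. Theory Related Fields 107 (1997).
\bibitem{RV} M. R\"osler, M. Voit, Markov processes related with Dunkl operators, Adv. Appl. Math. 21 (1998).
\bibitem{Dem} N. Demni, Radial Dunkl processes: existence, uniqueness and hitting time, C. R. Math. Acad. Sci. Paris 347 (2009).
\bibitem{GK} T. Guhr, H. Kohler, Recursive construction for a class of radial functions I: ordinary space, J. Math. Phys. 43 (2002).
\bibitem{Fbook} P. J. Forrester, Log-Gases and Random Matrices, Princeton University Press (2010).
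\bibitem{Fyo} Y. V. Fyodorov, Negative moments of characteristic polynomials of random matrices: Ingham--Siegel integral as an alternative to Hubbard--Stratonovich transformation, Nucl. Phys. B 621 (2002).
\bibitem{HL} J. Huang, B. Landon, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials, Probab. Theory Related Fields 175 (2019).
\bibitem{Biane} P. Biane, On the free convolution with a semi-circular distribution, Indiana Univ. Math. J. 46 (1997).
\end{thebibliography}

\end{document}
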